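\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\newcommand{\Hpi}{\mathcal{H}_{\pi}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title[Density conditions with stabilizers via an extremal problem]{Density conditions with stabilizers for lattice orbits via an extremal problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a projective discrete series representation of a unimodular group $G$, with formal dimension $d_{\pi}$, and let $\Gamma \leq G$ be a lattice. It is shown that all vectors $f, \eta$ satisfy $|\langle f, \eta \rangle|^2 \leq \vol(G/\Gamma) d_{\pi} \sum_{\gamma \in \Gamma} |\langle f, \pi(\gamma) \eta \rangle|^2$, and that the constant is optimal for each $\eta$ that is cyclic for $\pi|_{\Gamma}$. This leads to a short proof of the density conditions with stabilizers that Caspers and van Velthoven obtained for cyclic and $p_z$-separating Bergman kernels, and for frames and Riesz sequences of such kernels. The argument rests on the orthogonality relations and the Riesz representation theorem. It uses no traces, von Neumann dimensions or spectral theory.
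\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a connected non-compact semi-simple Lie group with finite center and without compact factors. Suppose that its quotient $G/K$ by a maximal compact subgroup is a bounded symmetric domain $\Omega \subset \mathbb{C}^d$ of genus $d'$. To each $\alpha > d' - 1$ belongs a weighted Bergman space $A^2_{\alpha}(\Omega)$. This Hilbert space of holomorphic functions contains the constants, and its point evaluations are given by the Bergman kernels, $f(z) = \langle f, k_z^{(\alpha)} \rangle$. With $J$ standing for the complex Jacobian, the formula
\begin{align} \label{eq:holomorphic}
\pi_{\alpha}(x) f(w) = J_{x^{-1}}(w)^{\alpha/d'} f(x^{-1} \cdot w), \quad x \in G, \; w \in \Omega,
\end{align}
defines an irreducible, square-integrable projective unitary representation on $A^2_{\alpha}(\Omega)$, whose formal dimension is written $d_{\pi_{\alpha}}$. See \cite{koranyi, neeb} for background.

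\subsection{Density conditions}
The spanning properties of the orbits of a lattice $\Gamma \leq G$ are constrained by the number $\vol(G/\Gamma) d_{\pi_{\alpha}}$. According to the density theorem, this number is at most $1$ when $\pi_{\alpha}|_{\Gamma}$ has a cyclic vector and, for $G$ with trivial center, at least $1$ when the von Neumann algebra $\pi_{\alpha}(\Gamma)''$ has a separating vector. The classical proof identifies the number with a von Neumann dimension \cite{atiyahschmid, ghj, bekka}. Romero and van Velthoven \cite[Theorem 7.4]{rv} gave a proof by frame theory, which reaches cyclic and separating vectors through polar decompositions of unbounded operators.

\subsection{Coherent states}
For the orbit of a kernel $k_z^{(\alpha)}$, the critical value depends on the finite group $\Gamma_z = \{\gamma \in \Gamma : \gamma \cdot z = z\}$. On the unit disk this goes back to \cite{perelomov, kellylyth}; see also \cite{jones}. The general result is due to Caspers and van Velthoven. To state it, write $\pi_{\alpha}(\gamma) k_z^{(\alpha)} = u(\gamma) k_z^{(\alpha)}$ for $\gamma \in \Gamma_z$, and put $p_z = |\Gamma_z|^{-1} \sum_{\gamma \in \Gamma_z} \overline{u(\gamma)} \pi_{\alpha}(\gamma)$. The kernel is \emph{$p_z$-separating} if no non-zero operator in $\pi_{\alpha}(\Gamma)'' p_z$ annihilates it.

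\begin{theorem}[{\cite[Theorems 1.2 and 5.1]{cv}}] \label{thm:main1}
For every lattice $\Gamma \leq G$, every $z \in \Omega$ and every $\alpha > d'-1$, the following holds.
\begin{enumerate}[(i)]
\item Cyclicity of $k_z^{(\alpha)}$ for $\pi_{\alpha}|_{\Gamma}$ implies $\vol(G/\Gamma) d_{\pi_{\alpha}} \leq |\Gamma_z|^{-1}$.
\item The $p_z$-separating property of $k_z^{(\alpha)}$ implies $\vol(G/\Gamma) d_{\pi_{\alpha}} \geq |\Gamma_z|^{-1}$.
\end{enumerate}
\end{theorem}

The proof in \cite{cv} builds on the method of Jones \cite{jones}. It makes $A^2_{\alpha}(\Omega)$ a module over a twisted group von Neumann algebra, determines the center and the center-valued trace of that algebra, evaluates the center-valued dimension formula of \cite{bekka, enstad}, and applies the coupling theorem. The purpose of this paper is to give a direct proof that needs none of these steps.

\subsection{Frames and Riesz sequences}
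Theorem \ref{thm:main1} has the following companion.

\begin{theorem}[{\cite[Theorems 1.3 and 5.2]{cv}}] \label{thm:main2}
In the setting of Theorem \ref{thm:main1}, let $X \subseteq \Gamma$ contain exactly one element of each coset $\gamma \Gamma_z$.
\begin{enumerate}[(i)]
\item The frame property of $(\pi_{\alpha}(\gamma) k_z^{(\alpha)})_{\gamma \in \Gamma}$ in $A^2_{\alpha}(\Omega)$ implies $\vol(G/\Gamma) d_{\pi_{\alpha}} \leq |\Gamma_z|^{-1}$.
\item The Riesz sequence property of $(\pi_{\alpha}(\gamma) k_z^{(\alpha)})_{\gamma \in X}$ implies $\vol(G/\Gamma) d_{\pi_{\alpha}} \geq |\Gamma_z|^{-1}$.
\end{enumerate}
\end{theorem}

An elementary proof of Theorem \ref{thm:main2}, valid on all unimodular groups, was found by van Velthoven \cite{v}. It uses the inverse square root of the frame operator, so it needs that operator to be bounded and invertible on the closed span of the orbit. Neither property is available in Theorem \ref{thm:main1}. Separating vectors are not treated in \cite{v}, and it is remarked there that the method does not appear to give a comparably simple proof for orbits that are only complete.

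\subsection{An extremal problem}
Both theorems will be deduced from a description of $\vol(G/\Gamma) d_{\pi}$ as the best constant in an inequality.

\begin{theorem} \label{thm:extremal}
Let $(\pi, \Hpi)$ be a projective discrete series representation of a second countable unimodular group $G$, let $\Gamma \leq G$ be a lattice and let $\eta \in \Hpi \setminus \{0\}$.
\begin{enumerate}[(i)]
\item With $\kappa = \vol(G/\Gamma) d_{\pi}$, one has
\begin{align} \label{eq:extremal}
|\langle f, \eta \rangle|^2 \leq \kappa \sum_{\gamma \in \Gamma} |\langle f, \pi(\gamma) \eta \rangle|^2 \quad \text{for all} \quad f \in \Hpi.
\end{align}
\item If $\eta$ is cyclic for $\pi|_{\Gamma}$ and \eqref{eq:extremal} holds for some $\kappa > 0$, then $\vol(G/\Gamma) d_{\pi} \leq \kappa$.
\end{enumerate}
(The sum in \eqref{eq:extremal} may be infinite.)
\end{theorem}

The stabilizer now enters by counting terms. For $\eta = k_z^{(\alpha)}$, the left-hand side of \eqref{eq:extremal} occurs $|\Gamma_z|$ times in the sum. Hence \eqref{eq:extremal} holds with $\kappa = |\Gamma_z|^{-1}$, which gives part (i) of Theorems \ref{thm:main1} and \ref{thm:main2}. For a Riesz sequence, a biorthogonal vector $f$ makes all other terms vanish, which gives Theorem \ref{thm:main2}(ii). For a $p_z$-separating kernel, the other terms can be made arbitrarily small in sum (Proposition \ref{prop:separating}), which gives Theorem \ref{thm:main1}(ii).

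Several ingredients are taken from earlier work. Periodizing the orthogonality relations over the lattice is Janssen's idea \cite{janssen}, carried over to discrete series in \cite{rv}. For a frame with frame operator $S$, Theorem \ref{thm:extremal} amounts to the identity $\|S^{-1/2} \eta\|^2 = \vol(G/\Gamma) d_{\pi}$ used in \cite{rv, v}. The map $R_{\eps}$ below plays the role of $(S + \eps)^{-1}$. Daubechies, Landau and Landau \cite{dll} used this regularization, together with a trace on a von Neumann algebra, to prove the incompleteness of sparse Gabor systems; see also \cite[Section 3]{folland}. Proposition \ref{prop:separating} relies on the standard duality between separating and cyclic vectors, and on the observation of Murray and von Neumann \cite{mvn} that a square-summable class function vanishes on infinite conjugacy classes. Twisted conjugation on $\ell^2(\Gamma)$ is also used in \cite{rv}. The contribution here is the extremal formulation, its derivation from the Riesz representation theorem, and its use for all four estimates.

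\subsection{Extensions}
The proof applies to arbitrary vectors and discrete series, and so covers the more general results \cite[Theorems 4.5 and 4.6]{cv}; see Theorem \ref{thm:semisimple}. Semi-simplicity is needed only for separating vectors, where Borel's density theorem locates the finite conjugacy classes of $\Gamma$, as it does in \cite{cv}. In particular, the estimate for cyclic vectors holds on every second countable unimodular group. The estimate for Riesz sequences holds there for all minimal systems.

\subsection*{Organization}
Theorem \ref{thm:extremal} is proved in Section \ref{sec:extremal}. Section \ref{sec:density} derives the density conditions on unimodular groups, and Section \ref{sec:semisimple} specializes them to semi-simple Lie groups and Bergman kernels.

\section{Coefficients of lattice orbits} \label{sec:extremal}
In this section and the next, $G$ is any second countable unimodular locally compact group, with Haar measure $\mu_G$ and identity $e$. Inner products are linear in the first variable.

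\subsection{Discrete series and lattices}
Let $\pi$ be a projective discrete series representation on a separable Hilbert space $\Hpi$. Only two of its properties will be used. First, $\pi$ is a weakly measurable map into the unitary operators, with $\pi(e) = \id$ and $\pi(x) \pi(y) = \sigma(x,y) \pi(xy)$ for scalars $\sigma(x,y) \in \mathbb{T}$. Second, it satisfies the orthogonality relations, which define $d_{\pi} > 0$:
\begin{align} \label{eq:ortho}
d_{\pi} \int_G |\langle h, \pi(x) \xi \rangle|^2 \; d\mu_G(x) = \|h\|^2 \|\xi\|^2, \quad h, \xi \in \Hpi.
\end{align}

Let $\Gamma \leq G$ be a lattice, and choose a Borel set $F$ whose translates $\gamma F$, $\gamma \in \Gamma$, partition $G$. Then $\mu_G(F) = \vol(G/\Gamma) < \infty$. For $f, h \in \Hpi$, define the sequence
\[
C_h f = \big( \langle f, \pi(\gamma) h \rangle \big)_{\gamma \in \Gamma}.
\]
Re-indexing by $\gamma \mapsto s^{-1} \gamma$ and by $\gamma \mapsto \gamma^{-1}$ shows that
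\begin{align} \label{eq:reindex}
\| C_h \pi(s) f \|_{\ell^2} = \| C_h f \|_{\ell^2} = \| C_f h \|_{\ell^2} \in [0, \infty], \quad s \in \Gamma.
\end{align}
Fix a unit vector $\xi \in \Hpi$ and write $\xi_x = \pi(x) \xi$.

\begin{lemma} \label{lem:periodization}
Let $h, h' \in \Hpi$. Then $C_h \xi_x \in \ell^2(\Gamma)$ for almost every $x \in F$, and
\[
d_{\pi} \int_F \langle C_h \xi_x, C_{h'} \xi_x \rangle_{\ell^2} \; d\mu_G(x) = \langle h', h \rangle.
\]
\end{lemma}
\begin{proof}
One has $|C_h \xi_x(\gamma)| = |\langle h, \pi(\gamma^{-1} x) \xi \rangle|$, and the sets $\gamma^{-1} F$ partition $G$. Thus \eqref{eq:ortho} gives $d_{\pi} \int_F \|C_h \xi_x\|_{\ell^2}^2 \, d\mu_G(x) = \|h\|^2$. The general identity follows by polarization.
\end{proof}

\subsection{Regularization}
From now on, $\eta \in \Hpi \setminus \{0\}$ is fixed. For $\eps > 0$, equip the space $\cD = \{ f \in \Hpi : C_{\eta} f \in \ell^2(\Gamma) \}$ with the inner product
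\[
[f, f']_{\eps} = \langle C_{\eta} f, C_{\eta} f' \rangle_{\ell^2} + \eps \langle f, f' \rangle.
\]
This is a Hilbert space. Indeed, a Cauchy sequence $(f_n)$ has a limit $f$ in $\Hpi$, and $(C_{\eta} f_n)$ converges in $\ell^2(\Gamma)$, necessarily to its pointwise limit $C_{\eta} f$. By Lemma \ref{lem:periodization}, $\xi_x \in \cD$ for almost every $x \in F$. By \eqref{eq:reindex}, each $\pi(\gamma)$ with $\gamma \in \Gamma$ restricts to a unitary operator on $\cD$.

For $h \in \Hpi$, the Riesz representation theorem provides a vector $R_{\eps} h \in \cD$ such that
\[
[f, R_{\eps} h]_{\eps} = \langle f, h \rangle \quad \text{for all} \quad f \in \cD.
\]
The squared norm of this functional is
\begin{align} \label{eq:q}
q_{\eps}(h) := \sup_{f \in \cD \setminus \{0\}} \frac{|\langle f, h \rangle|^2}{\|C_{\eta} f\|_{\ell^2}^2 + \eps \|f\|^2} = [R_{\eps} h, R_{\eps} h]_{\eps} = \langle R_{\eps} h, h \rangle,
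\end{align}
and clearly $0 \leq \eps q_{\eps}(h) \leq \|h\|^2$. For $\gamma \in \Gamma$, the unitarity of $\pi(\gamma)$ on both $\Hpi$ and $\cD$ gives
\[
\langle R_{\eps} h, \pi(\gamma) \eta \rangle = [\pi(\gamma)^{-1} R_{\eps} h, R_{\eps} \eta]_{\eps} = [R_{\eps} h, \pi(\gamma) R_{\eps} \eta]_{\eps} = \langle h, \pi(\gamma) R_{\eps} \eta \rangle,
\]
that is,
\begin{align} \label{eq:swap}
C_{\eta} R_{\eps} h = C_{R_{\eps} \eta} h, \quad h \in \Hpi.
\end{align}

\subsection{The optimal constant}
Both parts of Theorem \ref{thm:extremal} are read off from one identity.

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Whenever $\xi_x \in \cD$, it follows from \eqref{eq:q} and \eqref{eq:swap} that
\[
1 = \langle \xi_x, \xi_x \rangle = [\xi_x, R_{\eps} \xi_x]_{\eps} = \langle C_{\eta} \xi_x, C_{R_{\eps} \eta} \xi_x \rangle_{\ell^2} + \eps q_{\eps}(\xi_x).
\]
Integrating over $F$ and applying Lemma \ref{lem:periodization} with $h = \eta$ and $h' = R_{\eps} \eta$ yields
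\begin{align} \label{eq:key}
\vol(G/\Gamma) d_{\pi} = q_{\eps}(\eta) + d_{\pi} \int_F \eps q_{\eps}(\xi_x) \; d\mu_G(x).
\end{align}

(i) The integral in \eqref{eq:key} is non-negative, so every $f \in \cD$ satisfies
\[
|\langle f, \eta \rangle|^2 \leq \vol(G/\Gamma) d_{\pi} \big( \|C_{\eta} f\|_{\ell^2}^2 + \eps \|f\|^2 \big).
\]
Now let $\eps \to 0$. For $f \notin \cD$, the right-hand side of \eqref{eq:extremal} is infinite.

(ii) If \eqref{eq:extremal} holds with constant $\kappa$, then $q_{\eps}(\eta) \leq \kappa$ for all $\eps > 0$. It therefore suffices to show that the integral in \eqref{eq:key} tends to $0$ with $\eps$. By cyclicity, any $h \in \Hpi$ can be written as $h = \sum_{\gamma} c_{\gamma} \pi(\gamma) \eta + r$, with $c$ finitely supported and $\|r\|$ as small as desired. For $f \in \cD$, the Cauchy--Schwarz inequality gives
\[
|\langle f, h \rangle|^2 \leq \big( \|c\|_{\ell^2} \|C_{\eta} f\|_{\ell^2} + \|r\| \|f\| \big)^2 \leq \big( \|c\|_{\ell^2}^2 + \eps^{-1} \|r\|^2 \big) [f,f]_{\eps}.
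\]
Hence $\eps q_{\eps}(h) \leq \eps \|c\|_{\ell^2}^2 + \|r\|^2$, and so $\eps q_{\eps}(h) \to 0$ as $\eps \to 0$. Since $0 \leq \eps q_{\eps}(\xi_x) \leq 1$ and $\mu_G(F) < \infty$, dominated convergence finishes the proof.
\end{proof}

The following by-product is needed only for separating vectors.

\begin{lemma} \label{lem:bessel}
The vector $b = R_1 \eta$ satisfies $\langle b, \eta \rangle > 0$ and
\begin{align} \label{eq:bessel}
\| C_h \pi(s) b \|_{\ell^2} \leq \|h\| \quad \text{for all} \quad h \in \Hpi, \; s \in \Gamma.
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:reindex}, \eqref{eq:swap} and \eqref{eq:q},
\[
\|C_h \pi(s) b\|_{\ell^2}^2 = \|C_b h\|_{\ell^2}^2 = \|C_{\eta} R_1 h\|_{\ell^2}^2 \leq q_1(h) \leq \|h\|^2.
\]
Lemma \ref{lem:periodization} with $h = h' = \eta$ shows that $C_{\eta} \xi_x \neq 0$ for some $\xi_x \in \cD$. Thus one of the vectors $\pi(\gamma)^{-1} \xi_x \in \cD$ is not orthogonal to $\eta$, and $\langle b, \eta \rangle = q_1(\eta) > 0$ by \eqref{eq:q}.
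\end{proof}

\section{Lattice orbits with finite stabilizers} \label{sec:density}
Throughout, $\Lambda \leq \Gamma$ is a finite subgroup and $u : \Lambda \to \mathbb{T}$ is a function with $\pi(\lambda) \eta = u(\lambda) \eta$ for $\lambda \in \Lambda$. Let $V$ be the closure of $C_{\eta} \cD$ in $\ell^2(\Gamma)$.

\subsection{Separating vectors}
The map $\rho(\lambda) = \overline{u(\lambda)} \pi(\lambda)$ is an ordinary unitary representation of $\Lambda$, because $\rho(\lambda) \rho(\lambda')$ and $\rho(\lambda \lambda')$ are proportional and both fix $\eta$. Its average
\[
p = \frac{1}{|\Lambda|} \sum_{\lambda \in \Lambda} \overline{u(\lambda)} \pi(\lambda)
\]
is therefore an orthogonal projection with $p \eta = \eta$. Let $\pi(\Gamma)'$ be the $*$-algebra of bounded operators commuting with $\pi(\Gamma)$, and let $\pi(\Gamma)''$ be its commutant. The vector $\eta$ is \emph{$p$-separating} if $a \eta \neq 0$ for every non-zero $a \in \pi(\Gamma)'' p$.

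\begin{proposition} \label{prop:separating}
Suppose that $\Lambda$ contains every finite conjugacy class of $\Gamma$. If $\eta$ is $p$-separating, then $V$ contains a non-zero sequence supported in $\Lambda$.
\end{proposition}
\begin{proof}
Define a bounded operator $E$ on $\ell^2(\Gamma)$ by
\[
(E c)(\gamma) = \frac{1}{|\Lambda|} \sum_{\lambda \in \Lambda} u(\lambda) \overline{\sigma(\gamma, \lambda)} \, c(\gamma \lambda),
\]
so that $E C_h f = C_{ph} f$ whenever $C_h f \in \ell^2(\Gamma)$. With $b$ as in Lemma \ref{lem:bessel}, put
\[
w_s = C_{\pi(s) \eta} \pi(s) b \in \ell^2(\Gamma), \quad s \in \Gamma.
\]
Let $W$ be the closed linear span of these sequences, and let $\psi$ be the orthogonal projection of the point mass $\delta_e$ onto $W$. Three steps show that $v = E \psi$ is as required.

\textbf{Step 1.} \emph{(Membership in $V$).}
Let $Q$ be the orthogonal projection onto the closure of $\pi(\Gamma)' \eta$. Its range is invariant under the $*$-algebra $\pi(\Gamma)'$, so $Q \in \pi(\Gamma)''$. The operator $(\id - Q) p$ annihilates $\eta$, and hence is zero. Given $s \in \Gamma$, there are consequently $T_n \in \pi(\Gamma)'$ with $T_n \eta \to p \pi(s) \eta$. By \eqref{eq:bessel}, the sequences
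\[
C_{\eta} T_n^* \pi(s) b = C_{T_n \eta} \pi(s) b
\]
lie in $\ell^2(\Gamma)$, hence in $C_{\eta} \cD$, and converge in norm to $C_{p \pi(s) \eta} \pi(s) b = E w_s$. Thus $E W \subseteq V$, and in particular $v \in V$.

\textbf{Step 2.} \emph{(Support).}
For $s, \gamma \in \Gamma$, write $\pi(s)^* \pi(\gamma) \pi(s) = \omega_s(\gamma) \pi(s^{-1} \gamma s)$, where $\omega_s(\gamma) \in \mathbb{T}$ and $\omega_s(e) = 1$. The unitary operator
\[
(\Theta_s c)(\gamma) = \overline{\omega_s(\gamma)} \, c(s^{-1} \gamma s)
\]
on $\ell^2(\Gamma)$ fixes $\delta_e$ and sends a square-summable $C_h f$ to $C_{\pi(s) h} \pi(s) f$. It follows that $\Theta_s w_t = w_{st}$, since the factor $\sigma(s,t)$ appears in both arguments of the inner product and cancels. Hence $\Theta_s W = W$, and so $\Theta_s \psi = \psi$ for all $s \in \Gamma$. The square-summable function $|\psi|$ is therefore constant on conjugacy classes, and must vanish on the infinite ones. Thus $\psi$ is supported in $\Lambda$. As $\Lambda$ is a subgroup, so is $v = E \psi$.

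\textbf{Step 3.} \emph{(Non-vanishing).}
Since $w_e = C_{\eta} b \in W$ and $\psi$ is supported in $\Lambda$,
\[
\langle b, \eta \rangle = \langle w_e, \delta_e \rangle_{\ell^2} = \langle w_e, \psi \rangle_{\ell^2} = \langle b, \eta \rangle \sum_{\lambda \in \Lambda} \overline{u(\lambda) \psi(\lambda)} = \langle b, \eta \rangle \, |\Lambda| \, \overline{v(e)}.
\]
As $\langle b, \eta \rangle > 0$, this gives $v(e) \neq 0$.
\end{proof}

\subsection{Density conditions}
A family $(h_i)$ in $\Hpi$ is a \emph{frame} if $\sum_i |\langle f, h_i \rangle|^2 \asymp \|f\|^2$ for $f \in \Hpi$, and a \emph{Riesz sequence} if $\|\sum_i c_i h_i\| \asymp \|c\|_{\ell^2}$ for finitely supported $c$. It is \emph{minimal} if no member lies in the closed span of the others. The lower bounds show that frames are complete and that Riesz sequences are minimal. Let $X \subseteq \Gamma$ contain exactly one element of each coset $\gamma \Lambda$.

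\begin{theorem} \label{thm:unimodular}
With the notation above, the following holds.
\begin{enumerate}[(i)]
\item If $\eta$ is cyclic for $\pi|_{\Gamma}$, then $\vol(G/\Gamma) d_{\pi} \leq |\Lambda|^{-1}$.
\item If $(\pi(\gamma) \eta)_{\gamma \in X}$ is minimal, then $\vol(G/\Gamma) d_{\pi} \geq |\Lambda|^{-1}$.
\item If $\eta$ is $p$-separating and $\Lambda$ contains every finite conjugacy class of $\Gamma$, then $\vol(G/\Gamma) d_{\pi} \geq |\Lambda|^{-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Each $\gamma \in \Lambda$ contributes $|\langle f, \eta \rangle|^2$ to the sum in \eqref{eq:extremal}. That inequality therefore holds with $\kappa = |\Lambda|^{-1}$, and Theorem \ref{thm:extremal}(ii) applies.

(ii) Vectors $\pi(\gamma) \eta$ indexed by the same coset of $\Lambda$ are proportional. By minimality, there is thus $f \in \Hpi$ with $\langle f, \eta \rangle = 1$ and $\langle f, \pi(\gamma) \eta \rangle = 0$ for all $\gamma \in \Gamma \setminus \Lambda$. For this $f$, Theorem \ref{thm:extremal}(i) reads $1 \leq \vol(G/\Gamma) d_{\pi} |\Lambda|$.

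(iii) The relations
\[
|v(e)|^2 \leq \vol(G/\Gamma) d_{\pi} \|v\|_{\ell^2}^2 \quad \text{and} \quad |v(\lambda)| = |v(e)|, \quad \lambda \in \Lambda,
\]
hold for $v \in C_{\eta} \cD$, the first by Theorem \ref{thm:extremal}(i). By continuity they hold for all $v \in V$. The sequence provided by Proposition \ref{prop:separating} then has $\|v\|_{\ell^2}^2 = |\Lambda| |v(e)|^2 \neq 0$, and the claim follows.
\end{proof}

The assumption on conjugacy classes in (iii) cannot be dropped. Let $G = \Gamma = S_3$ permute the coordinates of $\{ f \in \mathbb{C}^3 : f_1 + f_2 + f_3 = 0 \}$, and take $\eta = (1,1,-2)$ and $\Lambda = \{e, (1\,2)\}$. Then $p$ has range $\mathbb{C} \eta$, so $\eta$ is $p$-separating, while $\vol(G/\Gamma) d_{\pi} = 1/3 < |\Lambda|^{-1}$.

\section{Semi-simple Lie groups and Bergman kernels} \label{sec:semisimple}
In this section, $G$ is again a connected non-compact semi-simple Lie group with finite center and without compact factors. These are the standing assumptions of \cite[Sections 4 and 5]{cv}.

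\subsection{General discrete series}
Borel's density theorem will be used in the following form: for such a group $G$, the centralizer in $G$ of any lattice equals the center $Z(G)$; see \cite{borel} or \cite[Chapter V]{raghunathan}. It has a well-known consequence, cf. \cite[Lemma 3.3.1]{ghj}.

\begin{lemma} \label{lem:conjugacy}
The union of the finite conjugacy classes of a lattice $\Gamma \leq G$ equals $Z(\Gamma) = \Gamma \cap Z(G)$.
\end{lemma}
\begin{proof}
If the conjugacy class of $\gamma \in \Gamma$ is finite, then its centralizer in $\Gamma$ has finite index, and is therefore a lattice in $G$. Since $\gamma$ centralizes this lattice, $\gamma \in \Gamma \cap Z(G) \subseteq Z(\Gamma)$. Conversely, each element of $Z(\Gamma)$ forms a conjugacy class by itself.
\end{proof}

\begin{theorem}[{\cite[Theorems 4.5 and 4.6]{cv}}] \label{thm:semisimple}
Let $\pi$ be a projective discrete series representation of $G$, and let $\Gamma$, $\eta$, $\Lambda$, $p$ and $X$ be as in Section \ref{sec:density}, with $Z(\Gamma) \subseteq \Lambda$.
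\begin{enumerate}[(i)]
\item If $\eta$ is cyclic for $\pi|_{\Gamma}$, or if $(\pi(\gamma) \eta)_{\gamma \in \Gamma}$ is a frame, then $\vol(G/\Gamma) d_{\pi} \leq |\Lambda|^{-1}$.
\item If $\eta$ is $p$-separating, or if $(\pi(\gamma) \eta)_{\gamma \in X}$ is a Riesz sequence, then $\vol(G/\Gamma) d_{\pi} \geq |\Lambda|^{-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The group $G$ is second countable and unimodular, and $\Lambda$ contains all finite conjugacy classes of $\Gamma$ by Lemma \ref{lem:conjugacy}. Hence Theorem \ref{thm:unimodular} applies.
\end{proof}

\subsection{Bergman kernels}
It remains to check the hypotheses for $\eta = k_z^{(\alpha)}$ and $\Lambda = \Gamma_z$. This routine verification follows \cite[Section 5.2]{cv}.

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
The kernel $k_z^{(\alpha)}$ is non-zero because $A^2_{\alpha}(\Omega)$ contains the constants. The group $\Gamma_z$ is a discrete subgroup of a conjugate of $K$, so it is finite. The compact group $Z(G) K$ equals $K$ by maximality. Hence $Z(G)$ acts trivially on $\Omega = G/K$, and $Z(\Gamma) \subseteq \Gamma_z$ by Lemma \ref{lem:conjugacy}. Finally, for $\gamma \in \Gamma_z$ and $f \in A^2_{\alpha}(\Omega)$, formula \eqref{eq:holomorphic} gives
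\[
\langle f, \pi_{\alpha}(\gamma)^* k_z^{(\alpha)} \rangle = \big( \pi_{\alpha}(\gamma) f \big)(z) = J_{\gamma^{-1}}(z)^{\alpha/d'} \langle f, k_z^{(\alpha)} \rangle.
\]
Thus $k_z^{(\alpha)}$ is an eigenvector of the unitary operator $\pi_{\alpha}(\gamma)^*$, and hence of $\pi_{\alpha}(\gamma)$, with an eigenvalue $u(\gamma) \in \mathbb{T}$. Theorem \ref{thm:semisimple}, in which now $p = p_z$, yields all four assertions.
\end{proof}

\end{document}
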